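\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\TT}{\mathbf{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fN}{\check{\mathfrak{M}}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fU}{\mathfrak{U}}
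\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fY}{\mathfrak{Y}}
\newcommand{\Cay}{\mathrm{Cay}}
\newcommand{\DHb}{\mathrm{DH}}
\newcommand{\Hilb}{\mathrm{Hilb}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\len}{\operatorname{length}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\rU}{\mathrm{U}}
\newcommand{\sst}{\mathrm{ss}}

\begin{document}

\title{The mirror of the $\rU(n,n)$-brane over the whole Hitchin base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hitchin predicted that the Lagrangians of $\rU(n,n)$-Higgs bundles are mirror to the exterior powers of the Dirac--Higgs bundle on the moduli of $\Sp_{2n}$-Higgs bundles. We prove this at every stable, generically regular Higgs bundle, with no condition on the spectral curve. These form an open set which contains the elliptic locus and meets every Hitchin fiber, including the nilpotent cone. On the same set we prove that the Cayley morphism is mirror to the projection onto the zeroth exterior power, and that the mirror of the $\rU(p,q)$-brane vanishes for $p\neq q$. The branes must be equipped with a half-canonical line bundle.
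\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Real forms as boundary conditions}

$S$-duality predicts that holomorphic Lagrangians over the moduli of Higgs bundles, or (BAA)-branes, are Fourier--Mukai dual to hyperholomorphic sheaves, or (BBB)-branes \cite{KW}. The relative Langlands program \cite{BZSV} supplies a list of expected dual pairs. The basic example coming from a real form is due to Hitchin \cite[\S7]{Hit}. He proposed that $\rU(n,n)$-Higgs bundles with a fixed Toledo invariant are mirror to an exterior power of the Dirac--Higgs bundle, supported on $\Sp_{2n}$-Higgs bundles.

Chen--Hsiao--Yang \cite{CHY} extended this proposal from branes to a morphism of branes. The $\rU(n,n)$-Higgs bundles of higher Teichm\"uller theory form the Cayley space. Its mirror should be the $\Sp_{2n}$-locus itself, and its inclusion among all $\rU(n,n)$-Higgs bundles should be mirror to the projection of the exterior algebra onto its degree zero part.

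\subsection{Singular Hitchin fibers}

The Fourier--Mukai computations behind these proposals take place over smooth spectral curves; see \cite[\S7]{Hit}, \cite[\S5]{CHY}, and the work of Hameister--Luo--Morrissey \cite{HLM}. There the Hitchin fibers are abelian varieties and the Dirac--Higgs bundle splits into line bundles. Hausel--Mellit--Pei \cite{HMP} gave global evidence for $n=1$ by comparing equivariant indices. Both \cite{HMP} and \cite{CHY} point out the lack of a direct check on the singular fibers.

A kernel for such a check exists. Arinkin \cite{Ar2} extended the Poincar\'e bundle to a Cohen--Macaulay sheaf over integral spectral curves, and proved that it gives an equivalence. As Li \cite{Li} and Fang \cite{Fang} observed, his construction applies to any spectral curve provided that one of the two Higgs fields is regular at the generic point of the base curve. We compute the mirrors above with this kernel.

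\subsection{The mirror of the brane and of the Cayley morphism}

Let $\Sigma$ be a smooth projective complex curve of genus $g\geq2$, with canonical bundle $K$ and a fixed square root $K^{1/2}$. Let $p,q\geq1$ and $r=p+q$. Write $\fM$ for the stack of rank $r$ Higgs bundles with traceless Higgs field, and
\[
\fN\subset\fM
\]
for the open substack of stable, generically regular Higgs bundles of degree zero. It contains the Hitchin section and all stable points of degree zero with reduced spectral curve. A stack $\fX\to\fM$ with a line bundle $\cL$ has a Fourier--Mukai transform $\Phi(\fX,\cL)$ on $\fN$ (Definition \ref{defn FM}).

On the A-side, let $\fL_{a,b}$ be the derived stack of all $\rU(p,q)$-Higgs bundles
\[
E=V\oplus W,\qquad \beta:W\to V\otimes K,\qquad\gamma:V\to W\otimes K,
\]
where $V,W$ have ranks $p,q$ and degrees $a,b$. We record the Toledo invariant by
\[
k=\deg(W\otimes K)-\deg V .
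\]
For $p=q=n$ we equip $\fL_{a,b}$ with the line bundle
\begin{equation}\label{eqn L}
\cL=\det R\Gamma\big(\Sigma,\,K^{1/2}\otimes\det V\otimes\det W^{-1}\big)^{-1},
\end{equation}
which is half-canonical in the sense of Definition \ref{defn half canonical}. The Cayley space $\Cay_a$ is the stack of pairs $(V,\psi:V\to V\otimes K^2)$ of rank $n$ and degree $a$. The Cayley morphism identifies it with the open substack of $\fL_{a,b}$, for $k=0$, on which $\gamma$ is an isomorphism. The bundle $\cL$ is trivial there.

On the B-side, let $\iota:\fN_{\Sp}\to\fN$ be the stack of $\Sp_{2n}$-Higgs bundles whose underlying Higgs bundle lies in $\fN$. The Dirac--Higgs bundle $\DHb$ has fibers $\mathbf{H}^1(\Sigma,E\to E\otimes K)$ and rank $4n(g-1)$. A subscript $w$ on a sheaf on $\fN$ denotes its part of weight $w$ for scalar automorphisms. Put $g'=(2n^2-n)(g-1)+1$.

\begin{thm}\label{thm main}
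The following hold on $\fN$.
\begin{enumerate}
\item If $p=q=n$, then for all $a,b$,
\[
\Phi(\fL_{a,b},\cL)\simeq\big(\iota_*\wedge^k\DHb\big)_{a+b}[-g'].
\]
In particular the transform vanishes outside the Milnor--Wood range $0\leq k\leq4n(g-1)$.
\item If $p=q=n$, then restriction along the Cayley morphism,
\[
\bigoplus_{a,b}\Phi(\fL_{a,b},\cL)\longrightarrow\bigoplus_a\Phi(\Cay_a,\cO),
\]
is isomorphic to the projection $\iota_*\wedge^\bullet\DHb[-g']\to\iota_*\cO[-g']$.
\item If $p\neq q$, then $\Phi(\fL_{a,b},\cL)=0$ for every half-canonical line bundle $\cL$.
\end{enumerate}
These transforms do not change when $\fL_{a,b}$ and $\Cay_a$ are replaced by their semistable loci.
\end{thm}

Over a single smooth spectral curve $\cL$ is trivial, so it is invisible in fiberwise computations. Globally it cannot be dropped (Remark \ref{rem twist}). Part (3) agrees with the support predicted by Baraglia--Schaposnik \cite{BS}, since the dual group $\Sp_{2\min(p,q)}$ then lies in a proper Levi subgroup. We work with $\mathrm{GL}_r$, as in \cite{Hit}, rather than with the adjoint group used in \cite{CHY}. We make no claim at points of the B-side which are not stable or not generically regular.

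\subsection{Cuspidality and unfolding}

The proof is modeled on the unfolding of a linear period into a Shalika period and a standard $L$-function \cite{FJ}. It has three steps.
\begin{itemize}
\item (Cuspidality). Stability on the B-side bounds the weights of the kernel. The bound is exactly what the quantization argument of Teleman \cite{Tel} and Halpern-Leistner \cite{HL1,HL2} needs in order to discard every unstable stratum on the A-side, for every value of the stability parameters. Such weight conditions were introduced by P\u{a}durariu--Toda \cite{PaT}, and Toda \cite{Toda} verified them for the kernel over curves with type $A$ singularities. We prove the bound for all spectral curves.
\item (Hecke--Wilson compatibility). For extreme parameters the brane becomes a space of Hecke modifications of the Cayley space. We show that these act on the B-side as $\wedge^k\DHb$. This is a Dolbeault counterpart of the averaging functors of \cite{FGV}.
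\item (The Cayley space). Its transform is Cohen--Macaulay, hence determined in codimension one. The method is Arinkin's \cite{Ar2}. It reaches non-reduced curves because the twist by $K^2$ makes a dimension inequality strict, as in the support theorem of Chaudouard--Laumon \cite{CL}.
\end{itemize}

\subsection{Organization}

Section \ref{sect kernel} constructs the kernel and bounds its weights. Sections \ref{sect cusp}, \ref{sect Hecke} and \ref{sect Cayley} carry out the three steps. Section \ref{sect duality} combines them.

\subsection{Notations and conventions}

Pullbacks and tensor products of complexes are derived. Amplitude means Tor-amplitude.

\subsubsection{Spectral sheaves}
Let $\pi:S\to\Sigma$ be the total space of $K$, with tautological section $y$. We identify $\Sigma$ with the zero section. A Higgs bundle $(E,\phi)$ has a spectral curve $C=\{\det(y-\phi)=0\}$ and a spectral sheaf $F$ on $C$, defined by
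\begin{equation}\label{eqn resolution}
0\to\pi^*(E\otimes K^{-1})\xrightarrow{\,y-\phi\,}\pi^*E\to F\to0 .
\end{equation}
It is \emph{regular} if $F$ is invertible on $C$, and \emph{generically regular} if $F$ is invertible at the generic points of $C$. We write points of $\fM$ as $F$ and points of $\fN$ as $G$. Put $F^\flat=F\otimes\pi^*K^{-(r-1)/2}$. If $F$ is regular, the norm of $F^\flat$ to $\Sigma$ is $\det E$.

The stack $\fM$ has no derived structure. It is a local complete intersection, flat over $\cA=\bigoplus_{i=2}^rH^0(K^i)$, and the Hitchin map of $\Sp_{2n}$ is also flat \cite[Theorem 2.2.4]{BD}. The stack $\fN$ is smooth. The general curve in $\cA$ is smooth, and the non-reduced curves have codimension at least two.

\subsubsection{Pairings}
For a line bundle $\ell$ on $C$ and a finite subscheme $\xi\subset C$, put $\det\cO_\xi=\det H^0(\cO_\xi)$ and
\begin{gather*}
\Nm_\xi\ell=\det H^0(\ell|_\xi)\otimes(\det\cO_\xi)^{-1},\\
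\langle F,\ell\rangle=\det R\Gamma(F\otimes\ell)\otimes\det R\Gamma(F)^{-1}\otimes\det R\Gamma(\ell)^{-1}\otimes\det R\Gamma(\cO_C).
\end{gather*}
For invertible $F$ this is the Deligne pairing. It is symmetric and bilinear, it makes pullback adjoint to the norm under finite flat maps, and $\langle F,\cO(\xi)\rangle=\Nm_\xi F$ for Cartier divisors $\xi$.

\subsubsection{Depth}
We abbreviate Cohen--Macaulay to CM and use two standard facts.
\begin{itemize}
\item (Acyclicity). Tensor a maximal CM sheaf on a CM scheme with a perfect complex of amplitude $[-l,0]$. If the result is supported in codimension at least $l$, then it is a sheaf, and it is zero or CM of pure codimension $l$.
\item (Hartogs). A CM sheaf is the underived direct image of its restriction to any open set whose complement has codimension at least two in its support.
\end{itemize}

\section{The Poincar\'e sheaf}\label{sect kernel}

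We recall the construction of \cite{Ar2,Li,Fang}, with proofs of the properties that we use. We then prove the weight bound.

\subsection{Arinkin's formula}

It is convenient to allow the Higgs field to have poles away from the points under consideration.

\begin{defn}
Let $T$ be a smooth connected variety carrying a family $E$ of rank $r$ bundles, and let $\Delta$ be an effective divisor on $\Sigma$. Let $B\to T$ have fibers $H^0(\operatorname{End}E\otimes K(\Delta))$. We take $\Delta$ so large that $B$ is a vector bundle, and that jets of $\phi$ can be chosen freely along any divisor of degree up to a prescribed bound, at least two. We call $B$ a \emph{model family}. When working over $B$, we delete from $\Sigma$ and $S$ the points over $\Delta$.
\end{defn}

Near any finite subset of $\Sigma$, every family of Higgs bundles is locally pulled back from a model family. In a model family, the curves singular at a given point $(t,y)\in S$ have codimension at least three. Indeed, $y-\phi(t)$ has corank at least two in codimension four. In corank one, the vanishing of $\det(y-\phi)$ and of its $y$-derivative imposes two conditions on $\phi(t)$, and the vanishing of its $t$-derivative is a nonzero linear condition on $\phi'(t)$. In particular the general curve in $B$ is smooth.

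Let $S^{[N]}$ be the Hilbert scheme of $N$ points. The punctual Hilbert scheme of length $m$ is irreducible of dimension $m-1$, and its general member is curvilinear \cite{Br}. So the subschemes supported set-theoretically on a curve $C$ form a set of dimension $N$. The general member of each $N$-dimensional component is curvilinear and avoids any given finite set. For a family of curves over a base $B$, the relative Hilbert scheme $\Hilb_B\subset B\times S^{[N]}$ is cut out by $N$ equations. It is therefore flat over $B$, with CM fibers of dimension $N$. If $C$ is reduced, Cartier divisors are dense in the fiber.

Let $u:X_N\to S^{[N]}$ and $v:X_N\to S^N$ be the projections of the isospectral Hilbert scheme, the reduced fiber product over $S^N/\fS_N$. By Haiman's theorem \cite{Hai}, $u$ is finite and flat. For a family $F$ of spectral sheaves, set
\[
\cQ(F)=\big(u_*v^*F^{\boxtimes N}\big)^{\mathrm{sgn}}\otimes(\det\cO_\xi)^{-1}.
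\]
By \eqref{eqn resolution}, this is a perfect complex of amplitude $[-N,0]$ on $B\times S^{[N]}$. It commutes with arbitrary derived base change.

\begin{lem}\label{lem Q}
Suppose that the base $B$ is classical.
\begin{enumerate}
\item $\cQ(F)$ is a sheaf on $\Hilb_B$, flat over $B$, with CM fibers of dimension $N$.
\item $\cQ(\cO_C)=\cO_{\Hilb_B}$, and $\cQ(F\otimes\ell)=\cQ(F)\otimes\Nm_\xi\ell$ for line bundles $\ell$ on $C$.
\item Let $F=F_1\oplus F_2$ be a single spectral sheaf, and let $C_1$ be the spectral curve of $F_1$. If the summand of $\cQ(F)$ of degree $N_1$ in $F_1$ is nonzero at $\xi$, then $N_1\leq\len(\xi\cap C_1)$.
\end{enumerate}
\end{lem}

\begin{proof}
Over a point of $B$, the complex vanishes unless $\supp\xi\subset C$, a condition of codimension $N$. By acyclicity it is a CM sheaf. Hence $\cQ(F)$ is a sheaf flat over $B$.

The scheme $X_N$ is closed in the $N$th fiber power of the universal subscheme. So there is a surjection
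\begin{equation}\label{eqn wedge}
\wedge^NH^0(F|_\xi)\longrightarrow\cQ(F)\otimes\det\cO_\xi ,
\end{equation}
where the restriction is underived. With $\cO_S$ in place of $F$, it is a surjection of line bundles, hence an isomorphism. If $f$ is a local equation of $C$, it follows that $\cQ(\cO_C)\otimes\det\cO_\xi=\wedge^N(\cO_\xi/f)$. This is the restriction of $\det\cO_\xi$ to $\{f|_\xi=0\}$. A function acting on $F$ acts on $\cQ(F)$ through its norm along $\xi$. Trivializing $\ell$ near $\xi$ now gives (2).

It suffices to check in a model family that the ideal of $\Hilb_B$ kills $\cQ(F)$. This holds over smooth curves by (2), hence everywhere by flatness. This completes (1).

The summand in (3) is CM of dimension $N$, so curvilinear subschemes are dense in its support. Since $\len(\xi\cap C_1)$ is upper semicontinuous, we may assume that $\xi=\coprod_x\xi_x$ is curvilinear, with $\xi_x$ of length $m_x$. Each tuple in $u^{-1}(\xi)$ contains $x$ exactly $m_x$ times. Thus \eqref{eqn wedge} factors at $\xi$ through $\bigotimes_x\wedge^{m_x}H^0(F|_{\xi_x})$, and
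\[
N_1\leq\sum_x\min\big(m_x,\ \len F_1|_{\xi_x}\big).
\]
If $\xi_x\subset C_1$, then $m_x=\len(\xi_x\cap C_1)$. Otherwise choose a smooth curve germ $\Gamma\supset\xi_x$. The sheaf $F_1$ is the cokernel of a square matrix whose determinant defines $C_1$, so
\[
\len F_1|_{\xi_x}\leq\len F_1|_\Gamma=\len(\Gamma\cap C_1)=\len(\xi_x\cap C_1).\qedhere
\]
\end{proof}

\subsection{The Fourier--Mukai kernel}

For $\xi\subset C$ put $\cO_C(\xi)=\mathcal{H}om(I_\xi,\cO_C)$. By \cite[Appendix B]{PT}, these sheaves form a flat family. Moreover $\xi\mapsto(\cO_C(\xi),1)$ identifies $\Hilb_\cA$ with the moduli of spectral sheaves with a section whose cokernel has length $N$.

Let $M$ be a line bundle of degree $m$ on $\Sigma$, take $N=rm$, and define $G$ by
\[
G^\flat=\cO_C(\xi)\otimes\pi^*M^{-1}.
\]
Let $U\subset\Hilb_\cA$ be the open set where $G$ is stable and $H^1(\cO_C(\xi))=0$. It is open in a vector bundle over an open substack of $\fN$, so $U\to\fN$ is smooth. As $M$ varies, these \emph{charts} cover $\fN$.

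\begin{prop}\label{prop kernel}
The line bundle $\langle F^\flat,G^\flat\rangle$, defined where $G$ is regular, extends to a maximal CM sheaf $\cP$ on $\fM\times_\cA\fN$, flat over $\fM$. On a chart,
\begin{equation}\label{eqn chart}
\cP(F,G)=\cQ(F^\flat)\otimes\langle\det E,M\rangle^{-1}.
\end{equation}
For line bundles $\ell,\ell'$ on $C$ there are isomorphisms, in families,
\begin{equation}\label{eqn bilinear}
\begin{aligned}
\cP(F\otimes\ell,G)&\simeq\cP(F,G)\otimes\langle G^\flat,\ell\rangle,\\
\langle G^\flat\otimes\ell',\ell\rangle&\simeq\langle G^\flat,\ell\rangle\otimes\langle\ell',\ell\rangle .
\end{aligned}
\end{equation}
\end{prop}

\begin{proof}
On a reduced curve every spectral sheaf is a twist of some $\cO_C(\xi)$, so the regular ones are dense. Hence the non-regular locus of $\fM$ has codimension at least two. Define $\cP$ as the underived direct image of $\langle F^\flat,G^\flat\rangle$ from the open set where $F$ and $G$ are both regular. On that set \eqref{eqn chart} holds by Lemma \ref{lem Q}(2). Its right side is maximal CM and flat over $\fM$ by Lemma \ref{lem Q}(1). So \eqref{eqn chart} holds everywhere by Hartogs. The remaining identities hold for regular sheaves, and extend in the same way.
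\end{proof}

We regard $\cP$ as a sheaf on $\fM\times\fN$. It is perfect, because it is flat over $\fM$ and $\fN$ is smooth.

\begin{defn}\label{defn FM}
For a derived stack $\fX\to\fM$ and a line bundle $\cL$ on $\fX$, put
\[
\Phi(\fX,\cL)=R\,\mathrm{pr}_{2*}\big(\cL\otimes\cP|_{\fX\times\fN}\big).
\]
If $\fX$ is not quasi-compact, this is the limit over its quasi-compact open substacks.
\end{defn}

\subsection{Weights}

\begin{prop}\label{prop weights}
Let $F=F_1\oplus F_2$ be a point of $\fM$, with summands of ranks $r_1,r_2>0$. Let $\Gm$ act by scaling $F_1$. Then every weight $w$ of $\cP|_{\{F\}\times\fN}$ satisfies
\[
w<(g-1)r_1r_2 .
\]
\end{prop}

\begin{proof}
Suppose that $w$ occurs at a point $\xi\subset C=C_1+C_2$ of a chart, and put $\xi_1=\xi\cap C_1$. By \eqref{eqn chart} and Lemma \ref{lem Q}(3), $w\leq\len\xi_1-mr_1$. The ideal of $\xi$ in $C$ surjects onto the ideal of $\xi_1$ in $C_1$. Applying $\mathcal{H}om(-,\cO_C)$ gives
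\[
\cO_{C_1}(\xi_1)\otimes\cO_S(-C_2)\subset\cO_C(\xi),\qquad\cO_S(C_2)=\pi^*K^{r_2}.
\]
Twist by $\pi^*(K^{(r-1)/2}\otimes M^{-1})$. We obtain a Higgs subsheaf of $G$ of rank $r_1$ and degree $\len\xi_1-mr_1-(g-1)r_1r_2$. This degree is negative because $G$ is stable.
\end{proof}

\section{Cuspidality and unfolding}\label{sect cusp}

In this section we show that the transform of a brane does not depend on its stability condition, and then choose a convenient one. We fix $a,b$ and write $\fL=\fL_{a,b}$.

\subsection{Half-canonical line bundles}

Put $\mathfrak h=\operatorname{End}V\oplus\operatorname{End}W$ and $\mathfrak m=\mathcal{H}om(V,W)\oplus\mathcal{H}om(W,V)$. The tangent complex of $\fL$ is $\TT=R\Gamma(\mathfrak h\to\mathfrak m\otimes K)[1]$. A \emph{split point} is a direct sum $E=\bigoplus_iE_i$ of $\rU(p_i,q_i)$-Higgs bundles, with $\Gm$ acting on $E_i$ by a weight $\lambda_i$.

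\begin{defn}\label{defn half canonical}
A line bundle $\cL$ on $\fL$ is \emph{half-canonical} if $\cL^2$ and $\det\TT^{-1}$ have the same weight at every split point.
\end{defn}

\begin{ex}
By Serre duality, $\det\TT^{-1}=\det R\Gamma(\mathfrak h)\otimes\det R\Gamma(\mathfrak m)^{-1}$. The Pfaffian line bundles of $\mathfrak h$ and $\mathfrak m$ give a square root, so half-canonical bundles exist for all $p,q$. Put $s_i=p_i-q_i$ and $e_i=\deg V_i-\deg W_i$. By Riemann--Roch, the weight of $\det\TT^{-1}$ is
\[
\sum_{i,j}(\lambda_i-\lambda_j)(e_is_j-e_js_i)=2(p-q)\sum_i\lambda_ie_i-2(a-b)\sum_i\lambda_is_i .
\]
The bundle \eqref{eqn L} has weight $-(a-b)\sum_i\lambda_is_i$. It is therefore half-canonical when $p=q$.
\end{ex}

\subsection{Removing unstable strata}

For rational numbers $0<\epsilon<1$ and $\alpha$, consider the quiver slope \cite{AG}
\[
\nu(E)=\frac{(1-\epsilon)\deg V+\epsilon\deg(W\otimes K)+\alpha(p-q)}{(1-\epsilon)p+\epsilon q}.
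\]
The choice $\epsilon=1/2$, $\alpha=(g-1)/2$ gives the usual notion of semistability. Let $\fX$ be either $\fL$ with such a slope, or $\Cay_a$ with the usual slope of $V$.

We use the standard theory of Harder--Narasimhan filtrations in families. The ranks and degrees of the graded pieces stratify $\fX$, and each stratum is the stack of filtered objects with semistable graded pieces of that type. We equip the graded pieces $E_1,\dots,E_s$ with weights $\lambda_1>\dots>\lambda_s$, where $E_1$ is the subobject.

Bounding the maximal slope defines a quasi-compact open substack. To see this, let $\mu_{\max}$ be the maximal slope of the underlying vector bundle. Cut the Harder--Narasimhan filtration of that bundle at the first gap larger than the degree of the twisting line bundle, or take the whole bundle if there is none. The result is a subobject, and its slope is at least $\mu_{\max}$ minus a constant. So $\mu_{\max}$ is bounded. Such an open substack is a finite union of strata, which can be removed one closed stratum at a time.

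The next lemma is the quantization argument of \cite{Tel,HL1,HL2}. We write $\TT^{<0}$ for the part of $\TT$ of negative weight.

\begin{lem}\label{lem local cohomology}
Let $\fS\subset\fX$ be an unstable stratum, $U$ a smooth affine scheme, and $\cE$ a perfect complex on $\fX\times U$. Suppose that $\cE\otimes\det\TT^{<0}$ has only negative weights at each split point $\bigoplus E_i$ of $\fS$ and each point of $U$. Then the local cohomology of $\cE$ along $\fS\times U$ vanishes.
\end{lem}

\begin{proof}
Let $\fX_\Delta$ be defined as $\fX$ is, but with poles allowed along a divisor $\Delta$. Then $i:\fX\to\fX_\Delta$ is the derived zero locus of the polar part, a section of a vector bundle $\cV$. The strata of $\fX_\Delta$ restrict to those of $\fX$.

Take $\Delta$ so large that the bundle in which the Higgs field takes its values has no $H^1$ along $\fS$. This vanishing defines a smooth open substack of $\fX_\Delta$. In the corresponding stratum of $\fX_\Delta$, let $\fS'$ be the open set of objects whose associated graded lies in this smooth substack. Then $\fS'$ is smooth and $\fS'\cap\fX=\fS$. Its normal bundle $\mathbf N$ has negative weights, and
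\[
\det\TT^{<0}=\det\mathbf N\otimes(\det\cV^{<0})^{-1}.
\]

The local cohomology of $i_*\cE$ along $\fS'\times U$ has an exhaustive filtration by order of pole. Up to shift, the graded pieces are
\[
R\Gamma\big(\fS'\times U,\ i_*\cE\otimes\det\mathbf N\otimes\operatorname{Sym}^j\mathbf N\big),\qquad j\geq0 .
\]
At a split point the weights of $i_*\cE$ occur in $\cE\otimes\wedge^\bullet\cV^*$. The largest weight of $\wedge^\bullet\cV^*$ is that of $(\det\cV^{<0})^{-1}$. So the displayed coefficients have only negative weights. Over the stack of graded objects, $\fS'$ is a tower of vector bundle stacks of positive weights, so direct image can only lower weights. The central $\Gm$ therefore has no invariants, and each graded piece vanishes.
\end{proof}

\begin{thm}[Cuspidality]\label{thm cusp}
Let $\cL$ be half-canonical, and let $\fU\subset\fX$ be an open union of strata which contains $\fX^{\sst}$. Then restriction $\Phi(\fU,\cL)\to\Phi(\fX^{\sst},\cL)$ is an isomorphism.
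\end{thm}

\begin{proof}
It suffices to apply Lemma \ref{lem local cohomology} to $\cL\otimes\cP$ for each unstable stratum, with $U$ smooth over $\fN$. Since $\Cay_a$ is open in $\fL$, one computation covers both cases.

Let $r_i=p_i+q_i$. By Riemann--Roch, the two parts of $\TT$ formed by maps $E_i\to E_j$ and $E_j\to E_i$ have virtual ranks adding up to $2(g-1)r_ir_j$. Hence $\cL\otimes\det\TT^{<0}$ has weight
\[
\tfrac12\big(\operatorname{wt}\det\TT^{<0}-\operatorname{wt}\det\TT^{>0}\big)=-(g-1)\sum_{i<j}(\lambda_i-\lambda_j)r_ir_j .
\]
Let $(w_1,\dots,w_s)$ be a weight of $\Gm^s$ on $\cP$. Then $\sum w_i=0$ by \eqref{eqn chart}. Apply Proposition \ref{prop weights} to the summands $E_1\oplus\dots\oplus E_l$. This gives
\[
\sum_i\lambda_iw_i=\sum_{l<s}(\lambda_l-\lambda_{l+1})(w_1+\dots+w_l)<(g-1)\sum_{i<j}(\lambda_i-\lambda_j)r_ir_j .
\]
The total weight is negative, as required.
\end{proof}

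\subsection{Extreme stability parameters}

For $p=q=n$, let $\fL^\circ\subset\fL$ be the open substack where $\gamma$ is generically an isomorphism and $(V,\psi=\beta\gamma)$ is semistable.

\begin{prop}[Unfolding]\label{prop unfolding}
Let $\cL$ be half-canonical.
\begin{enumerate}
\item If $p\neq q$, or if $p=q$ and $k<0$, then $\Phi(\fL,\cL)=0$.
\item If $p=q$ and $k\geq0$, then restriction gives $\Phi(\fL,\cL)\simeq\Phi(\fL^\circ,\cL)$.
\end{enumerate}
\end{prop}

\begin{proof}
We begin with the Milnor--Wood argument of \cite{BGG,GN}. Let $E$ be semistable, with $\gamma$ of generic rank $c$. Compare $\nu(E)$ with the slopes of the subobject $(\ker\gamma,0)$ and of the quotient given by $\operatorname{coker}\gamma$ modulo torsion. This gives
\begin{equation}\label{eqn MW}
k=\deg\operatorname{coker}\gamma-\deg\ker\gamma\geq(q-p)\nu(E)+\alpha\Big(\frac{q-c}{\epsilon}+\frac{p-c}{1-\epsilon}\Big).
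\end{equation}
If $p\neq q$, take $\epsilon=1/2$. The coefficient of $\alpha$ on the right, including its contribution to $\nu(E)$, is at least $2|p-q|(1-|p-q|/r)>0$. So $\fL^{\sst}$ is empty for large $\alpha$. If $p=q$ and $\alpha>0$, then \eqref{eqn MW} gives
\begin{equation}\label{eqn MW2}
k\geq2\alpha(p-c)\geq0 .
\end{equation}
Part (1) now follows from Theorem \ref{thm cusp}.

For (2), choose $\epsilon$ with $\epsilon k<1/n$, and then $\alpha$ large. We claim that $\fL^\circ$ is the union of the strata whose graded pieces satisfy
\begin{equation}\label{eqn types}
p_i=q_i,\qquad\deg V_i=p_ia/n .
\end{equation}
These include the semistable stratum, so the claim and Theorem \ref{thm cusp} prove (2). We will use that an object $E'$ with $p'=q'$ has slope $(\deg V'+\epsilon k')/p'$.

Suppose that \eqref{eqn types} holds. By \eqref{eqn MW2}, the integers $k_i$ are nonnegative. Hence $k_i\leq k<2\alpha$, and by \eqref{eqn MW2} again each $\gamma_i$ is injective. A $\psi$-invariant subbundle $V'\subset V_i$ of rank $p'$ defines a subobject $(V',\gamma(V')\otimes K^{-1})$ with $k'=0$. Semistability of $E_i$ gives $\deg V'-p'a/n\leq\epsilon k<1/n$. The left side lies in $\frac1n\mathbf Z$, so it is at most zero. Thus each $(V_i,\psi_i)$ is semistable of slope $a/n$, and $E\in\fL^\circ$.

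Conversely, let $E\in\fL^\circ$ and let $E'$ be a step of its Harder--Narasimhan filtration. Then $\nu(E')\geq\nu(E)\geq a/n$. Injectivity of $\gamma$ gives $p'\leq q'$. The family $\fL^\circ$ is bounded, so degrees of subsheaves are bounded above, and for large $\alpha$ the inequality $p'<q'$ would force $\nu(E')<a/n$. Therefore $p'=q'$. On $E/E'$ the map $\gamma$ is generically an isomorphism, so $k'\leq k$. It follows that $\deg V'-p'a/n\geq-\epsilon k>-1/n$. This number is at most zero because $(V,\psi)$ is semistable. So it vanishes, and \eqref{eqn types} holds.
\end{proof}

\section{Hecke modifications along the zero section}\label{sect Hecke}

Here we find the operation on the A-side which produces $\wedge^k\DHb$. The rank $r\geq2$ is arbitrary.

\subsection{Hecke and Wilson operators}

Let $\fH_k$ be the derived stack classifying a point $(E,\phi)$ of $\fM$, a bundle $E^+\supset E$ with $E^+/E$ of length $k$, and an extension
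\[
\phi^+:E^+\to E\otimes K
\]
of $\phi$. The choices of $E^+$ form a smooth projective Quot scheme of dimension $rk$. In it, $\fH_k$ is the derived zero locus of the class of $\phi$ in the rank $rk$ bundle $\operatorname{Ext}^1(E^+/E,E\otimes K)$. Recording the divisor $D$ of $E^+/E$ gives a proper map
\[
\rho:\fH_k\to\fM\times\Sigma^{(k)}.
\]
The map $\phi^+$ makes $E^+$ a Higgs bundle, with spectral sheaf $F^+\supset F$. The two characteristic polynomials are the same polynomial function of $\phi^+$, so the two maps $\fH_k\to\cA$ agree.

Let $s:\Sigma^k\to\Sigma^{(k)}$ be the quotient map. In analogy with $\cQ$, put
\[
\cW(G)=\big(s_*(G|_\Sigma)^{\boxtimes k}\big)^{\mathrm{sgn}}\otimes(\det\cO_D)^{-1},
\]
where $G|_\Sigma$ is the derived restriction. This complex has amplitude $[-k,0]$, and it vanishes unless $\supp D\subset C$.

\begin{thm}\label{thm Hecke}
For $0\leq k<h^0(K^r)=(2r-1)(g-1)$, there is an isomorphism on $\fM\times\Sigma^{(k)}\times\fN$,
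\[
R\rho_*\,\cP(F^+,G)\simeq\cP(F,G)\otimes\cW(G^\flat).
\]
\end{thm}

\subsection{The computation in a model family}

Let $B$ be a model family of dimension $d$ in which jets of degree $k+2$ can be chosen freely. Define $\rho:H\to B\times\Sigma^{(k)}$ as above. The $rk$ linear conditions on $\phi$ are independent, so $H$ is smooth of dimension $d$.

\begin{lem}\label{lem small}
For $e\geq1$, the set over which $\rho$ has $e$-dimensional fibers has dimension at most $d-2e-1$.
\end{lem}

\begin{proof}
Consider two distinct modifications $E_1,E_2$ of $E$ with the same divisor $D$. Let $E_0=E_1\cap E_2$ have colength $j\geq1$ in each. There are $r(k-j)$ parameters for $E_0$, and then $rj$ for $E_1$. There are then $(r-1)j$ for $E_2$, since the divisor of $E_2/E_0$ is fixed. The total is $r(k+j)-j$. Requiring $\phi$ to extend to $E_1+E_2\subset E(D)$ imposes $r(k+j)$ independent conditions. So the complement of the diagonal in the fiber square of $\rho$ has dimension at most $d-1$.
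\end{proof}

Call $(\phi,D)$ \emph{good} if $\det\phi\not\equiv0$ and no point of $D$ is a singular point of $C$. This is an open condition. Over it $\rho$ is a closed immersion with image $\{D\subset C\}$. There $D$ is a Cartier divisor on $C$, we have $F^+=F(D)$, and the argument of Lemma \ref{lem Q}(2) gives $\cW(G)=\Nm_DG$. The two line bundles $\Nm_\xi\cO_C(D)$ and $\Nm_D\cO_C(\xi)$ are both equal to $\det R\Gamma(\cO_\xi\otimes_{\cO_C}\cO_D)$. So over good pairs there is a canonical isomorphism, compatible with base change,
\begin{equation}\label{eqn local Hecke}
R\rho_*\,\cQ(F^+)\simeq\cQ(F)\otimes\cW(\cO_C(\xi)).
\end{equation}

\begin{lem}\label{lem model}
The isomorphism \eqref{eqn local Hecke} extends over all of $\Hilb_B\times\Sigma^{(k)}$.
\end{lem}

\begin{proof}
Let $Y\subset B\times\Sigma^{(k)}$ be the set where $\supp D\subset C$. It is quasi-finite over $B$ outside the locus $\det\phi\equiv0$, which has codimension at least $k+2$. The curves singular at some point of the zero section have codimension at least two in $B$. So $\dim Y\leq d$, and the pairs in $Y$ which are not good have dimension at most $d-2$. By Lemma \ref{lem small}, their preimage in $H$ also has dimension at most $d-2$.

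Let $\cF=\cQ(F^+)$ on $H\times_B\Hilb_B$, and let $\cE$ be the right side of \eqref{eqn local Hecke}. Both are CM sheaves of dimension $d+N$, the first by Lemma \ref{lem Q} and the second by acyclicity. By Hartogs both are direct images from the good locus. Hence $R^0\rho_*\cF=\cE$.

Suppose that $\bigoplus_{i>0}R^i\rho_*\cF\neq0$, and localize at a generic point $\eta$ of its support. Let the fiber over $\eta$ have dimension $e\geq1$, and put $c=d+N-\dim\overline{\{\eta\}}$. By Lemma \ref{lem small}, $c\geq2e+1$. At each point of the fiber, $\cF$ has depth at least $c-e\geq e+1$. So for $1\leq i\leq e$, the module $(R^i\rho_*\cF)_\eta$ injects into the $i$th cohomology of $\cF$ on the complement of the fiber. Away from $\eta$ we have $R\rho_*\cF=\cE$, so that cohomology is $H^{i+1}_\eta(\cE)$. It vanishes because $i+1<c$. The direct images with $i>e$ vanish at $\eta$ as well, a contradiction.
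\end{proof}

\subsection{Proof of Theorem \ref{thm Hecke}}

Consider the two sides of \eqref{eqn local Hecke} over the base $\fM$. Locally on $\fM\times\Sigma^{(k)}\times S^{[N]}$, they are derived pullbacks from a model family. By Lemma \ref{lem model} they are locally isomorphic, by maps which restrict to the canonical one over smooth spectral curves.

The set $\{\supp D\subset C\}\subset\cA\times\Sigma^{(k)}$ is finite over $\cA$ where $\det\phi\neq0$. Its remaining part has dimension $\dim\cA-h^0(K^r)+k<\dim\cA$. Now $\Hilb_\fM$ is CM and flat over $\cA$. By acyclicity, the right side of \eqref{eqn local Hecke} is a CM sheaf whose associated points all lie over the generic point of $\cA$. The local isomorphisms therefore agree on overlaps, and they glue.

Apply this to $F^\flat$. Use \eqref{eqn chart} together with
\begin{align*}
\langle\det E^+,M\rangle&=\langle\det E,M\rangle\otimes\Nm_DM,\\
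\cW(G^\flat)&=\cW(\cO_C(\xi))\otimes(\Nm_DM)^{-1}.
\end{align*}
We obtain the required isomorphism on each chart of $\fN$. Over smooth curves it is the bilinearity isomorphism $\langle F^\flat(D),G^\flat\rangle\simeq\langle F^\flat,G^\flat\rangle\otimes\Nm_DG^\flat$, which does not involve the chart. Since all associated points lie over smooth curves, it descends to $\fN$.\qed

\section{The mirror of the Cayley space}\label{sect Cayley}

From now on $p=q=n$. The goal of this section is the following statement.

\begin{thm}\label{thm Cayley}
Let $w=2a-2n(g-1)$. Then $\Phi(\Cay_a^{\sst},\cO)\simeq(\iota_*\cO)_w[-g']$.
\end{thm}

\subsection{Two Hitchin systems}\label{subsect two systems}

Let $\kappa:S\to S'$ be the squaring map to the total space of $K^2$. A pair $(V,\psi)$ has a spectral sheaf $F_0$ on a curve $C'\subset S'$ of arithmetic genus $g'$. Its image in $\fM$ is $\kappa^*F_0$, which has degree $w$ and spectral curve $C=\kappa^{-1}(C')$. These curves are parametrized by
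\[
\cA'=\bigoplus_{i=1}^nH^0(K^{2i})\subset\cA,\qquad\dim\cA'=(2n^2+n)(g-1)=g'-1+n(2g-2).
\]
This is also the Hitchin base of $\Sp_{2n}$. We use four known results.
\begin{enumerate}
\item[(a)] The stack $\Cay^{\sst}_a$ is smooth, and it is flat over $\cA'$ of relative dimension $g'-1$. It has a good moduli space which is proper over $\cA'$ \cite{Nit,CL,MS}. The fibers of this space have dimension at most $g'$, as one sees by applying the dimension statement to the stable summands of a polystable pair.
\item[(b)] (Severi inequality). A family of integral spectral curves in $S'$, of degree $m$ over $\Sigma$ and geometric genus $h$, has dimension at most $h-1+m(2g-2)$. Indeed, its general tangent space embeds in the sections of the normal sheaf of the normalization, modulo torsion \cite[\S3.B]{HM}. This is a subsheaf of a line bundle of degree $2h-2+m(2g-2)$.
\item[(c)] For a family of integral planar curves of genus $g'$, push the Poincar\'e bundle forward along the compactified Jacobian. The result is a line bundle on the zero section of the Jacobian, placed in degree $g'$ \cite{Ar1}.
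\item[(d)] Regular Higgs bundles are dense in each $\Sp_{2n}$-Hitchin fiber with $C$ reduced. This follows from their density in affine Springer fibers \cite[\S4.16]{Ngo}.
\end{enumerate}

Put $\fN'=\fN\times_\cA\cA'$. Let $Z\subset\fN'$ be the closed set where $C'$ is not integral, or $C'$ is the zero section, or $G$ is not regular.

A stable Higgs bundle has, up to scalar, at most one nonzero alternating form for which the Higgs field is skew, and such a form is nondegenerate. Hence $\iota$ is a $\Gm$-torsor over a smooth closed substack $\fY\subset\fN'$, and $(\iota_*\cO)_w$ is a line bundle on $\fY$. Since $\dim\fN_{\Sp}=2\dim\cA'$ and $C$ has genus $\dim\cA'+g'$, the codimension of $\fY$ in $\fN'$ is $g'$. The non-integral curves and the zero section have codimension at least two in $\cA'$, and the general $C$ is smooth. By flatness of the Hitchin map and (d),
\begin{equation}\label{eqn codim two}
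\operatorname{codim}(Z\cap\fY,\,\fY)\geq2 .
\end{equation}

By (a), $\Phi(\Cay_a^{\sst},\cO)$ is the direct image of a complex $\cB$ on $\fN'$ with bounded coherent cohomology. Its formation commutes with restriction to Hitchin fibers.

\subsection{The transform outside $Z$}

\begin{lem}\label{lem generic}
On $\fN'\setminus Z$ we have $\cB\simeq(\iota_*\cO)_w[-g']$.
\end{lem}

\begin{proof}
Put $F_1=F_0\otimes K^{-(r-1)/2}$, which has degree $w/2$ on $C'$. Let $\Nm$ be the norm from $C$ to $C'$. Outside $Z$ the kernel is
\[
\langle\kappa^*F_1,G^\flat\rangle\simeq\langle F_1,\Nm G^\flat\rangle .
\]
This identity holds for invertible $F_1$, and extends by Hartogs.

Apply (c), after translating \'etale locally to degree zero. The direct image of $\langle F_1,-\rangle$ to the Picard stack of $C'$ is a line bundle of weight $w/2$ on the substack of trivial bundles, placed in degree $g'$. Open subsets of $\cA'$ have trivial Picard group. So this line bundle is the weight $w/2$ part of the direct image of $\cO$ along the unit section. The norm is a smooth map of Picard stacks and squares the scalars. By base change, $\cB[g']$ is the weight $w$ part of the direct image of $\cO$ from the stack of pairs $(G,\ \Nm G^\flat\simeq\cO)$.

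This stack is $\fN_{\Sp}$. Indeed, let $\sigma$ be the involution $y\mapsto-y$. By duality for $C\to\Sigma$, a nondegenerate form making the Higgs field skew is a trivialization of $G^\flat\otimes\sigma^*G^\flat=\kappa^*\Nm G^\flat$. The form is the coefficient of $y^{2n-1}$ in the resulting pairing. It is alternating exactly when the trivialization is $\sigma$-invariant, that is, when it comes from $C'$.
\end{proof}

\subsection{The support inside $Z$}

\begin{lem}\label{lem support}
The set $Z\cap\supp\cB$ has codimension greater than $g'$ in $\fN'$.
\end{lem}

\begin{proof}
Fix $C'=\sum_{i=1}^se_iC_i$, where the $C_i$ are distinct integral curves of degrees $n_i$ over $\Sigma$. Let $J$ be the identity component of $\operatorname{Pic}(C')$. It surjects onto the product $A$ of the Jacobians of the normalizations $\widetilde C_i$, with connected affine kernel. It acts on the fibers of $\Cay_a^{\sst}$ and of $\fN'$ over $C'$.

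Let $G\in\supp\cB$ lie over $C'$, and consider the line bundle $\ell\mapsto\langle G^\flat,\kappa^*\ell\rangle$ on $J$. We claim that it is torsion. Translate the A-side by $\ell$ and use \eqref{eqn bilinear}. This shows that the restriction of $\cB$ to the Hitchin fiber is unchanged by tensoring with $\langle(-)^\flat,\kappa^*\ell\rangle$, in a family over $J$. Take a cohomology sheaf with nonzero fiber at $G$, and take the determinant of that fiber. The claim follows.

Suppose that $G\otimes\kappa^*\ell'$ also lies in the support, with $\ell'\in J$. By \eqref{eqn bilinear}, the bundle $\langle\kappa^*\ell',\kappa^*(-)\rangle=\langle\ell',-\rangle^2$ on $J$ is torsion. Write $\ell'$ as a difference of effective Cartier divisors which avoid the singular points of $C'_{\mathrm{red}}$. For such a divisor $D$ we have $\Nm_D\ell\simeq\bigotimes_x\ell_x^{\len_xD}$. Hence $\langle\ell',-\rangle$ is pulled back from the point $(e_i\,\ell'|_{\widetilde C_i})_i$ of $A\simeq\operatorname{Pic}^0(A)$. The kernel of $\operatorname{Pic}(A)\to\operatorname{Pic}(J)$ is a quotient of the character group of the affine part of $J$, so it is countable. Therefore these $\ell'$ have countable image in $A$.

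Now let $X$ be a $J$-stable closed subset of the Hitchin fiber. The action map $J\times(X\cap\supp\cB)\to X$ has fibers of dimension at most $\dim J-\dim A$. Thus
\begin{equation}\label{eqn orbit}
\dim(X\cap\supp\cB)\leq\dim X-\dim A .
\end{equation}

Stratify $\cA'$ by the numbers $e_i$, $n_i$ and the genera of the $\widetilde C_i$. By (b), a stratum has dimension at most $\dim A-s+(2g-2)\sum n_i$. By \eqref{eqn orbit}, the part of $\supp\cB$ above it has codimension in $\fN'$ at least
\[
g'+(s-1)+(2g-2)\Big(n-\sum_in_i\Big).
\]
This exceeds $g'$ unless $C'$ is integral. If $C'$ is integral and is not the zero section, then $C$ is reduced. We then take $X$ to be the non-regular locus, which has positive codimension in the fiber, and gain one. Finally, if $C'$ is the zero section, then $n=1$ and $g'=g$. This is a single point of $\cA'$, and the codimension is at least $3g-3+g$.
\end{proof}

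\subsection{Proof of Theorem \ref{thm Cayley}}

By Lemmas \ref{lem generic} and \ref{lem support}, $\supp\cB$ has codimension at least $g'$ in $\fN'$. A chart of $\fN'$ is locally closed of codimension $N$ in the smooth variety $\cA'\times S^{[N]}$. There $\cB$ is the direct image of \eqref{eqn chart} along
\[
\Cay_a^{\sst}\times S^{[N]}\longrightarrow\cA'\times S^{[N]}.
\]
The complex \eqref{eqn chart} has amplitude $[-N,0]$. By (a), the map is flat and its fibers have coherent cohomological dimension at most $g'$. By base change, the direct image has amplitude $[-N,g']$. Near the chart its support has codimension at least $N+g'$. By acyclicity, $\cB[g']$ is a CM sheaf of pure codimension $g'$ in $\fN'$.

By Lemma \ref{lem support}, no component of its support lies in $Z$. So the support is $\fY$, by Lemma \ref{lem generic}. By \eqref{eqn codim two} and Hartogs, the isomorphism of Lemma \ref{lem generic} extends across $Z$.\qed

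\section{$S$-duality for the brane and the Cayley morphism}\label{sect duality}

\subsection{The unfolded brane as a Hecke transform}

\begin{lem}\label{lem Quot}
For $k\geq0$ there is an equivalence of derived stacks
\[
\fL^\circ\simeq\Cay_a^{\sst}\times_\fM\fH_k ,
\]
under which the map $\fL^\circ\to\fM$ is given by $F^+$, and $\cL\simeq\det\cO_D\otimes\Nm_D(K^{n+1/2})$.
\end{lem}

\begin{proof}
The image of $(V,\psi)$ in $\fM$ is $E=V\oplus(V\otimes K^{-1})$. Its Higgs field $E\to(V\otimes K)\oplus V$ is $\psi$ on the second summand and the identity on the first. So the second component of an extension $\phi^+$ is a retraction $E^+\to V$. Its kernel $W$ contains $V\otimes K^{-1}$ with colength $k$, and this inclusion is $\gamma$. The first component of $\phi^+$ is then a map $\beta:W\to V\otimes K$ with $\beta\gamma=\psi$. This construction is reversible, and it is valid over any derived base.

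The divisor of $\det\gamma$ is $D$. The formula for $\cL$ follows from the exact sequence
\[
0\to K^{1/2}\otimes\det V\otimes\det W^{-1}\xrightarrow{\det\gamma}K^{n+1/2}\to K^{n+1/2}|_D\to0 .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm main}}

Part (3), and part (1) for $k<0$, are Proposition \ref{prop unfolding}(1). The assertion about semistable loci is Theorem \ref{thm cusp}.

Let $0\leq k\leq2n(g-1)$, so that Theorem \ref{thm Hecke} applies. By Lemma \ref{lem Quot}, $\cL$ is pulled back from $\Sigma^{(k)}$, and
\[
\cL\otimes\cW(G^\flat)=\big(s_*(G|_\Sigma\otimes K)^{\boxtimes k}\big)^{\mathrm{sgn}} .
\]
By \eqref{eqn resolution}, $G|_\Sigma\otimes K$ is the two-term complex given by the Higgs field of $G$, in degrees $-1$ and $0$. Since $G$ is stable of degree zero and rank at least two, its hypercohomology is $\DHb$, concentrated in degree zero. The K\"unneth formula gives
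\[
R\Gamma\big(\Sigma^{(k)},\,\cL\otimes\cW(G^\flat)\big)=\wedge^k\DHb .
\]
Combine Proposition \ref{prop unfolding}(2), Lemma \ref{lem Quot}, Theorem \ref{thm Hecke} pulled back to $\Cay_a^{\sst}$, and Theorem \ref{thm Cayley}. We obtain
\[
\Phi(\fL_{a,b},\cL)\simeq\Phi(\Cay_a^{\sst},\cO)\otimes\wedge^k\DHb\simeq(\iota_*\cO)_w\otimes\wedge^k\DHb\,[-g'].
\]
The bundle $\DHb$ has weight one, and $w+k=a+b$. This proves (1) in the stated range.

For $k>2n(g-1)$, exchange $V$ and $W$. This preserves the map to $\fM$, preserves $\cL$ by Serre duality, and replaces $k$ by $4n(g-1)-k$. On $\fN_{\Sp}$ the bundle $\DHb$ is self-dual, again by Serre duality. Its determinant is $\langle\det E,K\rangle$, which is trivial. Hence $\wedge^k\DHb\simeq\wedge^{4n(g-1)-k}\DHb$ there, and (1) follows for all $k$.

For (2), note that $(a,b)\mapsto(k,a+b)$ is a bijection onto the pairs of integers of equal parity. All weights of $\iota_*\wedge^k\DHb$ have the parity of $k$. So the transforms in (1) add up to $\iota_*\wedge^\bullet\DHb[-g']$. The Cayley space meets only the stacks with $k=0$. For these,
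\[
\fL^\circ=\Cay_a^{\sst}\subset\Cay_a\subset\fL_{a,b}.
\]
By Proposition \ref{prop unfolding} and Theorem \ref{thm cusp}, restriction to $\fL^\circ$ from either larger stack induces an isomorphism of transforms. So the Cayley morphism induces an isomorphism on the summands with $k=0$, and zero on the others.\qed

\begin{rem}\label{rem twist}
The theorem fails with $\cO$ in place of $\cL$. Take $n=k=1$, so that $\fL^\circ$ is the usual semistable locus. The same computation gives
\[
\Phi(\fL^\circ,\cO)\simeq(\iota_*\cO)_w\otimes R\Gamma(\Sigma,G^\flat|_\Sigma)[-g].
\]
At a general point of $\fY$, the last factor is concentrated in degree zero. At the nilpotent point of the Hitchin section we have $G^\flat=\cO_C$, so it has cohomology $H^1(\Sigma,\cO)\neq0$ in degree one. The transform of the structure sheaf is therefore not a shifted vector bundle on $\fY$.
\end{rem}

\end{document}
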